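\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\infmax}{\textsc{InfMax}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\re}{Re}

\title{The Limits of Greed and of Its Alternatives:\\ Tight Bounds for Influence Maximization in Undirected Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study influence maximization with $k$ seeds under the linear threshold model on undirected, unweighted graphs. Schoenebeck, Tao and Yu showed that the worst-case ratio of the greedy algorithm exceeds $1-(1-1/k)^k$ by a term between $\Omega(1/k^3)$ and $O(1/k^{0.2})$. We improve both bounds and prove that the ratio is $1-(1-1/k)^k+\Theta(1/k)$. Our tight instances have arbitrarily large optimal influence, which disproves their conjecture that greedy beats $1-1/e$ by a constant when the optimum is $\omega(k^2)$.

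We then extend the barrier from greedy to every efficient algorithm. By a reduction from Unique Games, whose NP-hardness is proved in a recent preprint, it is NP-hard to approximate the problem within $1-1/e+\varepsilon$ for any constant $\varepsilon>0$. To our knowledge, only APX-hardness was previously known for the linear threshold model, even on directed graphs.
\end{abstract}

\section{Introduction}
A company that wants a product to spread by word of mouth must decide which customers to approach first. The \emph{influence maximization problem} (\infmax) models this decision. We are given a social network, a random process by which vertices infect their neighbors, and a budget $k$. We seek $k$ initially infected vertices, the \emph{seeds}, that maximize the expected number of vertices infected in the end.

The two standard processes are the \emph{independent cascade model} and the \emph{linear threshold model} of Kempe, Kleinberg and Tardos~\cite{KKT}. In both, the objective is monotone and submodular. The greedy algorithm, which repeatedly adds a seed of largest marginal influence, therefore has approximation ratio at least
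\[
\rho_k=1-(1-1/k)^k>1-1/e
\]
by~\cite{NWF}. On directed graphs this analysis is tight. Many social networks are undirected, however, and for these Khanna and Lucier~\cite{KL} proved that greedy achieves $1-1/e+c$ under the independent cascade model, for a constant $c>0$.

Schoenebeck, Tao and Yu~\cite{STY} found that the linear threshold model behaves differently. They called the amount by which the worst-case ratio of greedy exceeds $\rho_k$ the \emph{approximation surplus}, and showed that on undirected graphs it lies between $\Omega(1/k^3)$ and $O(1/k^{0.2})$. Their work leaves three questions. What is the order of the surplus? Does it become a constant when the optimal influence is $\omega(k^2)$, as they conjectured? Can some other efficient algorithm beat $1-1/e$? We answer all three.

\subsection{Our Results}
Our first result (Theorem~\ref{thm:upper}) is a family of undirected graphs on which greedy achieves only a $(1-1/e+O(1/k))$-approximation, however it breaks ties. For each $k$, the optimal influence in this family is unbounded. Hence Conjecture~6.1 of~\cite{STY} is false, and it remains false with any other function of $k$ in place of $k^2$.

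Our second result (Theorem~\ref{thm:lower}) is that greedy achieves a $(\rho_k+\frac1{3000k})$-approximation on every undirected graph, for every $k\ge2$. The surplus is thus $\Theta(1/k)$.

Our third result (Theorem~\ref{thm:hard}) is that approximating \infmax{} within $1-1/e+\varepsilon$ is NP-hard in the same setting. So greedy attains the best possible constant. This result uses the Unique Games Theorem of the preprint~\cite{UGT}, stated below as Theorem~\ref{thm:ug}. A reader who prefers not to rely on that preprint may regard it as conditional on this form of Khot's Unique Games Conjecture~\cite{Khot}. The first two results do not depend on it. Table~\ref{tab} gives a summary.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Previous work & This paper\\
\hline
Surplus, upper bound & $O(1/k^{0.2})$ \cite{STY} & $O(1/k)$\\
Surplus, lower bound & $\Omega(1/k^3)$ \cite{STY} & $\Omega(1/k)$\\
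Surplus when the optimum is $\omega(k^2)$ & conjectured $\Omega(1)$ \cite{STY} & $\Theta(1/k)$\\
Hardness of approximation & $1-\tau$ for some $\tau>0$ \cite{ST} & $1-1/e+\varepsilon$\\
\hline
\end{tabular}
\caption{The linear threshold model on undirected, unweighted graphs.}
\label{tab}
\end{table}

\subsection{Related Work}
For the independent cascade model on directed graphs, $(1-1/e+\varepsilon)$-hardness follows from Feige's theorem on maximum coverage~\cite{Feige,KKT}. That reduction does not apply to the linear threshold model, in which a vertex listens to just one random neighbor. For this model, Kempe et al.~\cite{KKT} proved NP-hardness, Schoenebeck and Tao~\cite{ST} proved APX-hardness on undirected graphs, and Liu and Tao~\cite{LT} recently proved APX-hardness on directed acyclic graphs.

Our analysis of greedy takes three ideas from~\cite{STY}: cliques that absorb random walks, stars of decreasing size that mislead greedy, and the comparison of a step into the optimal set with a step backwards. We also use a small refinement of a degree bound of Lim, Ozdaglar and Teytelboym~\cite{LOT}. The new ingredients are a layer of shared connector vertices for the upper bound, and a cycle reversal argument that handles $\Omega(k)$ greedy seeds at once for the lower bound.

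In our reduction every label carries a cyclic counter. This idea comes from Svensson's dictatorship tests for vertex deletion problems~\cite{Svensson}; see also Lee~\cite{Lee}. Those tests show that some cycle or path avoids a given set, whereas we need the exact probability of avoiding it. We also use the fact, studied by Dungey~\cite{Dungey}, that running a Markov chain for a suitable heavy-tailed number of steps confines its spectrum to a sector with apex $1$.

\section{Preliminaries}
Unless stated otherwise, $G=(V,E)$ is simple, undirected and unweighted, and $|V|\ge k$. In the \emph{linear threshold model}, each vertex draws an independent uniform threshold from $(0,1]$. A vertex that is neither a seed nor isolated becomes infected once the infected fraction of its neighbors reaches its threshold. Let $\sigma(S)$ be the expected final number of infected vertices for the seed set $S$, and let $\OPT=\max_{|S|=k}\sigma(S)$. We write $\sigma(v)$ for $\sigma(\{v\})$.

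Let every non-isolated vertex independently pick a uniformly random neighbor. Following the picks from $w$ gives distinct vertices $w=x_0,x_1,\dots,x_j$ and then a \emph{closing step} from $x_j$ to an earlier vertex. We call this sequence, with its closing step, the \emph{walk} from $w$. A given walk occurs with probability $\prod_{i\le j}1/\deg(x_i)$. The walk from an isolated vertex is that vertex alone.

\begin{theorem}[Live-edge interpretation \cite{KKT}]
$\sigma(S)=\sum_{w\in V}\Pr(\text{the walk from $w$ visits $S$})$.
\end{theorem}

The \emph{mass} of a family of walks is the sum of their probabilities, over all starting vertices. Thus $\sigma(S)$ is the mass of the walks that visit $S$. The \emph{weight} of a simple path $x_0,\dots,x_j$, where $j\ge0$, is $\prod_{i<j}1/\deg(x_i)$. This is the probability that the walk from $x_0$ begins with that path, so $\sigma(u)$ is the total weight of the simple paths ending at $u$. The first half of the next lemma is from~\cite{LOT}.

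\begin{lemma}\label{lem:deg}
We have $\sigma(u)\le\deg(u)+1$. The simple paths that end at $u$ and avoid a fixed neighbor $w$ of $u$ have total weight at most $\deg(u)$.
\end{lemma}
\begin{proof}
The trivial path has weight $1$. For $j\ge1$, the weight of $x_0,\dots,x_j=u$ is $\deg(u)$ times the probability that the walk from $u$ is $x_j,\dots,x_0$ with closing step to $x_1$. These events are disjoint. For paths avoiding $w$, they are also disjoint from the event that $u$ picks $w$, which has probability $1/\deg(u)$.
\end{proof}

A \emph{pendant clique of size $s$ at $a$} consists of $s$ new vertices that form a clique together with $a$ and have no other neighbors. A walk that enters it from $a$ never reaches a new vertex outside it. The following variant of \cite[Lemma~3.1]{STY} is proved in Appendix~\ref{app:clique}.

\begin{lemma}\label{lem:clique}
Let $C$ be a pendant clique of size $s$ at $a$. For any $c\in C\cup\{a\}$, the walks that start in $C$ and visit $c$ have mass $O(\sqrt s)$. For any $c\in C$, we have $\sigma(c)=O(\sqrt s+\sigma(a)/\sqrt s)$.
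\end{lemma}

\section{Upper Bound on Approximation Guarantee}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C_0$ with the following property. For every $k$ and $N$ there is an undirected graph with $\OPT\ge N$ on which every run of the greedy algorithm returns a set $S$ with $\sigma(S)\le(1-1/e+C_0/k)\OPT$.
\end{theorem}

For bounded $k$ a large star suffices, so we assume that $k$ is large.

\begin{example}\label{ex}
Let $C\ge1$ be an absolute constant to be fixed later, and put
\[
\lambda(x)=\tfrac12(1+x)e^{-x},\qquad \omega=\frac3{2e}-\frac Ck,\qquad n=\lfloor k/2\rfloor .
\]
We take $k$ large enough that $\omega\ge1/2$. For a large integer $m$, start with two sets of \emph{special} vertices, $S=\{v_1,\dots,v_k\}$ and $U=\{u_1,\dots,u_k\}$, and add the following.
\begin{enumerate}
\item At each $v_i$, attach $\lfloor m\lambda(i/k)\rfloor$ leaves and a pendant clique of size $m-\lfloor m\lambda(i/k)\rfloor$.
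\item At each $u_i$, attach a pendant clique of size $\lceil m^{3/2}\rceil$.
\item For each $n$-element set $T\subseteq S$, create $\lfloor\omega km/\binom kn\rfloor$ \emph{connectors}, each with neighborhood $T\cup U$.
\end{enumerate}
\end{example}

\paragraph{Proof Sketch of Theorem~\ref{thm:upper}}
Greedy will choose $S$, although $U$ is better. In~\cite{STY}, $v_i$ is joined directly to $U$, so its walk is likely to reach $U$ only if it has $o(k)$ leaves. Here $v_i$ has $\Theta(km)$ connectors, and its walk reaches $U$ with probability $1-O(1/k)$ however large $m$ is. The connectors carry a constant fraction of the optimal influence, and they make the influences of the $v_i$ overlap. The function $\lambda$ compensates for both effects.

\medskip
We fix $k$ and let $m\to\infty$. The constants in $O(\cdot)$ below are absolute and do not depend on $C$. The \emph{trace} of a walk is the sequence of special vertices that it visits.

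\begin{proposition}\label{prop:limit}
For $A\subseteq S\cup U$, the limit $F(A)=\lim_{m\to\infty}\sigma(A)/m$ exists. It is the mass of the traces visiting $A$ in a process with the following properties.
\begin{enumerate}
\item Mass $\lambda(i/k)$ starts at $v_i$, and mass $\omega k$ starts at an extra initial state.
\item From the initial state or a vertex of $S$, the trace moves to each vertex of $U$ with probability $\frac2{3k}(1+O(\frac1k))$ and to each unvisited vertex of $S$ with probability $\frac1{3k}(1+O(\frac1k))$. Otherwise it stops. These probabilities are invariant under permutations of $S$.
\item The trace stops on reaching $U$.
\end{enumerate}
Moreover, every non-special vertex has influence $o(m)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:clique}, the walks that have a nonempty trace and start neither at a leaf nor at a connector have mass $o(m)$. The leaves give the masses $\lambda(i/k)$. The initial state stands for a uniformly random connector, which picks a given $u_i$ with probability $\frac1{k+n}$ and a given $v_i$ with probability $\frac nk\cdot\frac1{k+n}$.

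A vertex $v_i$ picks a connector with probability tending to $\eta=\frac{\omega n}{1+\omega n}=1-O(1/k)$, and otherwise the trace ends. A walk contains at most $2k+1$ connectors, so the picked connector is new with probability $1-o(1)$. In the limit, the trace therefore moves to a given vertex of $U$ with probability $\frac\eta{k+n}$, and to a given unvisited vertex of $S$ with probability $\frac{n-1}{k-1}\cdot\frac\eta{k+n}$. A vertex $u_i$ has at most $km$ connectors, so it picks a vertex of its clique with probability $1-o(1)$.

The last claim follows from Lemma~\ref{lem:deg} for leaves and connectors. For clique vertices it follows from Lemma~\ref{lem:clique}, since $\sigma(a)/m$ is bounded for special $a$ and the clique sizes lie between $m/2$ and $\lceil m^{3/2}\rceil$.
\end{proof}

\begin{proposition}
If $C$ is a sufficiently large constant and $m$ is sufficiently large in terms of $k$, the greedy algorithm picks $v_1,\dots,v_k$ in this order.
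\end{proposition}
\begin{proof}
Suppose it has picked $A=\{v_1,\dots,v_t\}$ with $0\le t<k$, and let $x=t/k$. By Proposition~\ref{prop:limit}, it suffices to show that $v_{t+1}$ has a strictly larger marginal gain under $F$ than every other special vertex. This gain is then positive, so non-special vertices cannot compete.

By symmetry, for $A'\subseteq S$ we have
\[
F(A')=\sum_{v_i\in A'}\lambda(i/k)+\beta\sum_{v_i\notin A'}\lambda(i/k)+\beta',
\]
where $\beta<1$ and $\beta'$ depend only on $|A'|$. Since $\lambda$ is strictly decreasing on $[0,1]$, the unique best choice in $S$ is $v_{t+1}$.

It remains to compare $v_{t+1}$ with $u\in U$. The mass that starts outside $A$ is $kM$, where
\[
M=\omega+\frac1k\sum_{i>t}\lambda(i/k)=\Big(1+\frac x2\Big)e^{-x}-\frac Ck+O\Big(\frac1k\Big).
\]
Write $(a)_j=a(a-1)\cdots(a-j+1)$. If $a=k-t-O(1)$ is an integer in $[0,k]$, then $|(a)_j-(k-t)^j|=O(j^2k^{j-1})$. Hence, for $b=\frac1{3k}(1+O(\frac1k))$,
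\[
\sum_{j\ge0}(a)_jb^j=\frac3{2+x}+O\Big(\frac1k\Big),\qquad
\sum_{j\ge0}(j+1)(a)_jb^j=\frac9{(2+x)^2}+O\Big(\frac1k\Big).
\]
The gain of $u$ is the mass of the traces that avoid $A$ and end at $u$. Summing over the number $j$ of intermediate vertices in $S\setminus A$ gives
\begin{equation}\label{eq:gainu}
F(A\cup\{u\})-F(A)=kM\cdot\frac3{2+x}\cdot\frac2{3k}+O\Big(\frac1k\Big)=\frac{2M}{2+x}+O\Big(\frac1k\Big).
\end{equation}
The gain of $v_{t+1}$ is at least the mass of the traces that avoid $A$, visit $v_{t+1}$ and end in $U$. Such a trace either starts at $v_{t+1}$, or has $v_{t+1}$ in one of $j+1$ positions among $j$ other intermediate vertices. Therefore
\[
F(A\cup\{v_{t+1}\})-F(A)\ge\lambda(x)\cdot\frac3{2+x}\cdot\frac23+kM\cdot\frac9{(2+x)^2}\cdot\frac1{3k}\cdot\frac23-O\Big(\frac1k\Big).
\]
This exceeds \eqref{eq:gainu} by at least
\[
\frac2{2+x}\Big(\lambda(x)-\frac{1+x}{2+x}M\Big)-O\Big(\frac1k\Big)=\frac{2(1+x)}{(2+x)^2}\cdot\frac Ck-O\Big(\frac1k\Big)\ge\frac{4C}{9k}-O\Big(\frac1k\Big),
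\]
which is positive when $C$ is large enough.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:upper}. Since $\int_0^1\lambda=1-\frac3{2e}$,
\[
F(S)=\sum_{i=1}^k\lambda(i/k)+\omega k\cdot\frac n{k+n}=\Big(1-\frac1e\Big)k+O(C).
\]
A trace of the limit process contains at most one vertex of $U$, so \eqref{eq:gainu} with $t=0$ gives $F(U)=k-O(C)$. For all large $m$ we get $\sigma(S)/\OPT\le1-1/e+O(C/k)$, while $\OPT\ge\sigma(U)\to\infty$. \qed

\section{Lower Bound on Approximation Guarantee}

\begin{theorem}\label{thm:lower}
For every $k\ge2$ and every undirected graph, every run of the greedy algorithm returns a set $S$ with $\sigma(S)\ge\big(\rho_k+\frac1{3000k}\big)\OPT$.
\end{theorem}

Fix an optimal set $S^*$. Greedy gains over the generic bound in two situations: when its seeds cover walks that $S^*$ misses, and when $S^*$ covers walks more than once. For $A\subseteq V$, let $X(A)$ be the mass of the walks that visit $A$ but not $S^*$. Let $Y$ be the mass of the walks that visit at least two vertices of $S^*$. We show that these quantities cannot both be small.

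\subsection{Some Properties of Walks in Undirected Graphs}
Let $A$ be disjoint from $S^*$. Call a walk \emph{early} if it visits $S^*$ and visits $A$ before its first vertex in $S^*$. The next lemma is the backtracking argument of~\cite{STY}.

\begin{lemma}\label{lem:early}
The early walks that start outside $A$ have mass at most $kX(A)$. All early walks together have mass at most $kX(A)+|A|$.
\end{lemma}
\begin{proof}
Group the early walks by the part $x_0,\dots,x_j$ that precedes the first vertex in $S^*$. If $j\ge1$, the vertex $x_j$ is at most $k$ times as likely to pick a vertex of $S^*$ as to pick $x_{j-1}$. The latter pick closes a walk counted in $X(A)$, and distinct groups give distinct walks. If $j=0$, then $x_0\in A$, and these groups have total mass at most $|A|$.
\end{proof}

The main lemma also controls the walks that reach $S^*$ first.

\begin{lemma}\label{lem:key}
If $A\cap S^*=\emptyset$, then $\sigma(A)\le(4k+1)X(A)+Y+2|A|$.
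\end{lemma}
\begin{proof}
Apart from mass at most $X(A)+Y$, a walk that visits $A$ contains exactly one vertex $u\in S^*$. There are three kinds of such walks.

\emph{(a) The walk is early.} By Lemma~\ref{lem:early}, these have mass at most $kX(A)+|A|$.

\emph{(b) All its vertices in $A$ come after $u$, and the closing step goes to a vertex before $u$.} Let the walk be $x_0,\dots,x_j$ with closing step to $x_i$. Reverse its cycle to get
\[
x_0,\dots,x_i,x_j,x_{j-1},\dots,x_{i+1},\quad\text{with closing step to }x_i .
\]
This is a walk because $G$ is undirected. It has the same vertex set, and hence the same probability. It is early and starts outside $A$. The map is injective, so kind (b) has mass at most $kX(A)$.

\emph{(c) All its vertices in $A$ come after $u$, and the closing step goes to $u$ or a later vertex.} Let $w$ be the vertex following $u$. The walk consists of a simple path to $u$ that avoids $w$, the step from $u$ to $w$, and a remainder starting at $w$. For fixed $u$ and $w$, Lemma~\ref{lem:deg} shows that the first two parts have total weight at most $\deg(u)\cdot\frac1{\deg(u)}=1$. The remainder has one of two forms:
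\begin{itemize}
\item a complete walk from $w$ that visits $A$ but not $S^*$;
\item an early walk from $w$, cut off at its first vertex in $S^*$, this vertex being $u$.
\end{itemize}
Summed over $u\in S^*$ and $w\in V$, the first form contributes at most $kX(A)$. The second contributes at most the mass of all early walks. So kind (c) has mass at most $2kX(A)+|A|$.
\end{proof}

The next lemma lets us absorb the term $2|A|$.

\begin{lemma}\label{lem:73}
If $G$ has a component with $n\ge3$ vertices, then some vertex has influence at least $7/3$.
\end{lemma}
\begin{proof}
In this component every edge $uv$ has $\deg(u)+\deg(v)\ge3$. The walks with exactly two vertices thus have mass
\[
\sum_{uv}\frac2{\deg(u)\deg(v)}\le\frac23\sum_{uv}\Big(\frac1{\deg(u)}+\frac1{\deg(v)}\Big)=\frac{2n}3 .
\]
All other walks in the component have at least three vertices. The sum of $\sigma(v)$ over the component counts each walk once for each of its vertices, so it is at least $3n-2n/3$.
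\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
If all components have at most two vertices, greedy is optimal. If $\sigma(S)\ge\frac45\OPT$, we are done because $\rho_k\le\frac34$. Assume that neither holds.

Let $A_t$ be the set of the first $t$ greedy seeds, let $a_t=\sigma(A_t)$, and let $g_t=a_t-a_{t-1}$. For $0\le t<k$, define the \emph{slack} $s_t=kg_{t+1}-(\OPT-a_t)$. By the greedy choice and submodularity,
\begin{equation}\label{eq:greedy}
|S^*\setminus A_t|\cdot g_{t+1}\ge\sigma(A_t\cup S^*)-a_t=\OPT+X(A_t)-a_t,
\end{equation}
so $s_t\ge X(A_t)\ge0$. Also $kg_1\ge\sum_{u\in S^*}\sigma(u)\ge\OPT+Y$, so $s_0\ge Y$. Unrolling $\OPT-a_{t+1}=(1-\frac1k)(\OPT-a_t)-s_t/k$ and using $(1-\frac1k)^{k-1}\ge\frac1e$ gives
\[
a_k\ge\rho_k\OPT+\frac{\Sigma}{ek},\qquad\text{where }\Sigma=\sum_{t<k}s_t .
\]
It therefore suffices to prove $\Sigma\ge c\,\OPT$ for $c=1/1000$. Suppose not, and let $j=\lceil k/7\rceil\le k/2$.

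If $A_j$ meets $S^*$, then for $t\ge j$ inequality \eqref{eq:greedy} gives $s_t\ge g_{t+1}\ge\OPT/(5k)$. Hence $\Sigma\ge\OPT/10$, a contradiction. So $A_j\cap S^*=\emptyset$.

Put $m=\OPT/k$. Since $s_0<c\,\OPT$, we have $g_1\le(1+c)m$. Lemma~\ref{lem:73} then gives $2\le\frac67(1+c)m$. Moreover $a_t\le tg_1$, so $g_{t+1}\ge m(1-(1+c)t/k)$. Summing over $t<j$ and using $j-1<k/7$,
\[
a_j-2j\ge jm\Big(1-\frac{1+c}{14}-\frac{6(1+c)}7\Big)\ge\frac{1-13c}{98}\OPT\ge\frac{\OPT}{100}.
\]
Finally, $X(A_t)$ is nondecreasing in $t$ and $4k+1\le9k/2$. By Lemma~\ref{lem:key},
\[
\Sigma\ge Y+\frac k2X(A_j)\ge\frac{Y+(4k+1)X(A_j)}9\ge\frac{a_j-2j}9\ge\frac{\OPT}{900}.
\]
This is again a contradiction. \qed

\section{Hardness of Approximation}

\begin{theorem}\label{thm:hard}
For every constant $\varepsilon>0$, it is NP-hard to approximate \infmax{} within $1-1/e+\varepsilon$ under the linear threshold model on undirected, unweighted graphs.
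\end{theorem}

We reduce from the following problem. A \emph{unique game} consists of a simple bipartite graph $\mathcal H$ without isolated vertices, an alphabet $L$ that is a vector space over $\F_2$, and an element $c_{vv'}\in L$ for every edge. A labeling $\phi$ of the vertices by elements of $L$ \emph{satisfies} the edge $vv'$ if $\phi(v')=\phi(v)+c_{vv'}$.

\begin{theorem}[{\cite[Theorem~1.1]{UGT}}]\label{thm:ug}
For all $\zeta,\delta\in(0,1/2)$ there is a finite alphabet $L$ for which it is NP-hard to distinguish unique games in which some labeling satisfies at least a $1-\zeta$ fraction of the edges (YES) from those in which every labeling satisfies at most a $\delta$ fraction (NO).
\end{theorem}

Sect.~\ref{sect:sim} shows that undirected graphs can simulate any acyclic Markov chain of bounded depth. Sect.~\ref{sect:red} builds such a chain from a unique game, and Sect.~\ref{sect:sound} analyzes the NO case.

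\subsection{Simulating a Markov Chain by an Undirected Graph}\label{sect:sim}

\begin{definition}
A \emph{hitting instance of depth $D$} has a finite set of states, each with a level in $\{0,\dots,D-1\}$ and a positive integer cost written in unary. It also has an initial distribution $\pi$, a substochastic transition matrix $Q$ whose transitions strictly increase the level, and a positive integer budget $b\le\sum_x\cost(x)$.

A \emph{solution} assigns to each state a number $f(x)\in[0,1]$, subject to $\sum_x\cost(x)f(x)\le b$. Each visit to $x$ is independently a \emph{hit} with probability $f(x)$. The value $\val(f)$ is the probability that a hit occurs before the chain stops.
\end{definition}

We only require that $\pi$ and $Q$ can be computed in polynomial time to any inverse polynomial accuracy.

\begin{proposition}\label{prop:sim}
Fix $D$ and $\varepsilon>0$. From a hitting instance of depth $D$ one can construct in polynomial time an undirected graph and integers $k,N$ such that $|\OPT/N-\max_f\val(f)|=O(\varepsilon)$.
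\end{proposition}
\begin{proof}
Replace each state $x$ by $\cost(x)$ copies of unit cost, and enter a uniformly random copy whenever the chain enters $x$. The cost and the value of a solution depend only on its averages over the copies. We may thus assume that there are $n$ states, all of cost $1$.

\emph{Construction.} Let $\Lambda=\lceil nD/\varepsilon\rceil$, and let $s$ be a prime whose size is a sufficiently large polynomial in $\Lambda^D$. Put $m=\lceil s^{3/2}\rceil$ and $d_x=m\Lambda^{1+\mathrm{level}(x)}$, so that $d_x\le s^2/2$. Each state $x$ gets a \emph{cloud} $V_x$, which is a copy of $\F_s^2$.

For each transition from $x$ to $y$, choose $I_{xy}\subseteq\F_s$ of size $d_xQ(x,y)/s+O(1)$. Join $(a_1,a_2)\in V_x$ to $(b_1,b_2)\in V_y$ if $a_2+b_2-a_1b_1\in I_{xy}$. At each vertex of $V_x$, attach $m\pi(x)+O(1)$ leaves and a pendant clique of size $d_x(1-\sum_yQ(x,y))+O(1)$. Set $k=bs^2$ and $N=ms^2$.

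The graph between $V_x$ and $V_y$ is a union of $|I_{xy}|$ edge-disjoint $s$-regular point--line incidence graphs. In each of these, two distinct vertices of $V_x$ have one common neighbor if their first coordinates differ, and none otherwise. So its second singular value is at most $\sqrt s$. It follows that the normalized adjacency matrix between two joined clouds is within $s^{-1/2}$ of the uniform averaging matrix in operator norm.

\emph{Only cloud seeds and walks from leaves matter.} Consider a seed that is a leaf or a clique vertex. A walk that reaches it from outside that leaf or clique passes through the attachment vertex. By Lemma~\ref{lem:clique}, moving the seed to the attachment vertex loses $O(s)$ influence, so moving all such seeds loses $O(ns^3)$. By the same lemma, the walks that visit a cloud and do not start at a leaf have mass $O(ns^3)$. Both quantities are at most $\varepsilon N$, since $N\ge s^{7/2}$. The number of leaves is $N(1+O(n/m))$.

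\emph{Walks from leaves follow the chain.} A vertex of $V_x$ has $d_x+O(ns)$ neighbors in its clique and in clouds of higher level. It has only $O(nd_x/\Lambda+ns)=O(\varepsilon d_x/D)$ other neighbors. Consider the ideal process that draws a trajectory $x_0,x_1,\dots$ of the chain, starts at a uniform vertex of $V_{x_0}$, and repeatedly moves to a uniform neighbor in the next cloud. (If the two clouds are not joined, it moves to a uniform vertex of the next cloud.) The cloud vertices on the walk from a uniformly random leaf can be coupled to agree with this process except with probability $O(\varepsilon)$. Here entering a clique corresponds to stopping.

Let a seed set have density $f(x)$ in $V_x$. By the operator norm bound, for each trajectory the ideal process avoids the seeds with probability within $D/\sqrt s$ of $\prod_t(1-f(x_t))$. The influence of the seed set is therefore $N(\val(f)+O(\varepsilon))$. Conversely, every solution $f$ is realized by at most $k$ seeds after rounding down to multiples of $1/s^2$.
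\end{proof}

\subsection{The Reduction from Unique Games}\label{sect:red}
A \emph{configuration} is a triple $(\tau,v,z)$, where $\tau\in\Z_D$, $v$ is a vertex of $\mathcal H$, and $z\in\Z_q^L$ holds one counter for each label. An \emph{edge move} adds $1$ to $\tau$, moves $v$ to a random neighbor $v'$, and replaces $z$ by $(z_{i+c_{vv'}})_{i\in L}$. In the initial configuration the three entries are independent, $\tau$ and $z$ are uniform, and $v$ is drawn with probability proportional to its degree.

The chain runs through \emph{stages} $j=1,\dots,q$, each made of \emph{rounds}. In a round it does the following.
\begin{enumerate}
\item Draw $\xi\in\Z^L$ with independent Poisson$(p)$ coordinates, and visit the state $(j,\tau,v,z,\xi\bmod q)$.
\item Add $\xi$ to $z$, and then make a random number $\Gamma\ge1$ of edge moves.
\item End the current stage with probability $p$.
\end{enumerate}
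The initial distribution of the configuration is preserved by a round. We call this the \emph{full chain}. The \emph{truncated chain} also stops as soon as $\tau$ passes from $D-1$ to $0$. With $\tau$ as the level, it has depth $D$. Let $\kappa(x)$ be the expected number of visits of the full chain to $x$, and write $\kappa(f)=\sum_x\kappa(x)f(x)$.

During a run, each counter goes around $\Z_q$ about once. A good labeling lets us follow a single counter and place a hit at the moment when it leaves $0$. We will show that, without a good labeling, the hits can be spread no more evenly than those of a Poisson process.

\paragraph{Parameters}
We use the following standard form of hypercontractivity. Suppose that $\xi'$ has independent coordinates with a common distribution of full support on $\Z_q$. Then there is $\theta\in(0,2]$, depending only on this distribution and not on $L$, such that
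\begin{equation}\label{eq:hyper}
\|\E_{\xi'}\varphi(\,\cdot+\xi')\|_{2+\theta}\le\|\varphi\|_2\qquad\text{for all }\varphi:\Z_q^L\to\mathbb R .
\end{equation}
Indeed, this operator is the usual noise operator with some correlation less than $1$, followed by a convolution, so the General Hypercontractivity Theorem of \cite[Chapter~10]{OD} applies.

Given a rational $\varepsilon\in(0,1/4]$, we choose the following constants in order. None depends on $L$.
\begin{enumerate}
\item Let $q=\lceil\varepsilon^{-2}\rceil$, $B=q^2/\varepsilon$ and $r=\lceil8B/\varepsilon^2\rceil$.
\item Let $\mathcal L$ be a set of $\lceil B/\varepsilon\rceil$ powers of two such that every $\ell\in\mathcal L$ satisfies $\ell>r$ and $(r+1)^4\ln^2\ell\le\varepsilon\ell$. Let $p=\varepsilon/\max\mathcal L$. Then $p\le1/r$ and $pq\le\varepsilon$.
\item Let $\theta$ be as in \eqref{eq:hyper} for the Poisson$(rp)$ distribution modulo $q$. Choose $\alpha>0$ with $(6\alpha)^{\theta/4}\le\varepsilon p/q$.
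\item Let $\Gamma$ have generating function $\E[u^\Gamma]=(1-\sqrt{1-u})^K$. It is a sum of $K$ independent copies of a nonconstant positive integer variable. Take $K$ so large that $\Pr(\Gamma=n)\le\alpha$ for all $n$.
\item Take $D$ so large that the full chain makes at most $\varepsilon D$ edge moves with probability at least $1-\varepsilon$.
\item Apply Theorem~\ref{thm:ug} with $\zeta=\varepsilon/D$ and $\delta=\alpha^5p^2$.
\end{enumerate}
The constants in $O(\cdot)$ below are absolute.

\begin{proposition}\label{prop:yes}
In the YES case, some $f$ with $\kappa(f)\le1$ has value $1-O(\varepsilon)$ in the truncated chain.
\end{proposition}
\begin{proof}
Let $\phi$ be the good labeling. Set $f=1$ if $z_{\phi(v)}=0$ and $\xi_{\phi(v)}\not\equiv0\pmod q$, and $f=0$ otherwise. The expected number of rounds is $q/p$, so $\kappa(f)\le\frac qp\cdot\frac1q\cdot p=1$.

Each edge move uses a uniformly distributed edge. Hence, except with probability $O(\varepsilon)$, there is no truncation and all edges used are satisfied. In that event $f$ always inspects the same counter, namely the one that initially has label $\phi(v)$.

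This counter starts uniformly and receives an independent Poisson$(p)$ increment in each round of the full chain. Its total increment $\Xi$ has mean $q$ and variance at most $2q$. Some increment exceeds $1$ with probability at most $(q/p)p^2\le\varepsilon$. If none does, the counter leaves $\min(\Xi,q)$ distinct residues. The value is therefore at least
\[
\E\min(\Xi,q)/q-O(\varepsilon)\ge1-\sqrt{2/q}-O(\varepsilon)=1-O(\varepsilon).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:no}
In the NO case, every $f$ with $\kappa(f)\le1$ has value at most $1-1/e+O(\varepsilon)$ in the full chain, and hence in the truncated chain.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The number of states is linear in the size of $\mathcal H$, and every $\kappa(x)$ is at least a positive constant divided by the number of edges. So for a polynomially large $b$ we can choose integers $\cost(x)\in[(1-\varepsilon)b\kappa(x),b\kappa(x)]$. With budget $b$, the truncated chain becomes a hitting instance of depth $D$.

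Every $f$ with $\kappa(f)\le1$ is a solution. Every solution has $\kappa((1-\varepsilon)f)\le1$, and scaling by $1-\varepsilon$ lowers the value by at most $\varepsilon$. By Propositions~\ref{prop:sim}, \ref{prop:yes} and~\ref{prop:no}, it is NP-hard to distinguish $\OPT\ge(1-O(\varepsilon))N$ from $\OPT\le(1-1/e+O(\varepsilon))N$. The theorem follows by taking $\varepsilon$ small.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:no}}\label{sect:sound}
We will cut the run into blocks of rounds and reveal a summary of each block. Given the summaries, the blocks are independent. Steps 1--4 show that, in mean square, a summary leaves only a small chance of a hit in its block. Step~5 deduces the Poisson bound from Jensen's inequality.

\paragraph{Step 1: Making the rounds commute}
Let $\gamma=(\tau_n,v_n,o_n)_{n\in\Z}$ be a two-sided stationary trajectory of edge moves. Here $o_n\in L$ is an offset, with $o_0$ uniform and $o_{n+1}=o_n+c_{v_nv_{n+1}}$. Let $\mathcal Y$ be the probability space of pairs $y=(\gamma,z)$, where $z\in\Z_q^L$ is uniform and independent of $\gamma$. The pair represents the configuration $(\tau_0,v_0,(z_{i+o_0})_i)$.

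For $g=(n,\xi)\in\Z\times\Z^L$, obtain $y+g$ by shifting $\gamma$ by $n$ steps and adding $\xi$ to $z$. This is a measure-preserving action of an abelian group. The successive configurations of the full chain have the same distribution as those represented by
\[
Y_0\sim\mathcal Y,\qquad Y_{t+1}=Y_t+g_t,
\]
where the \emph{increments} $g_t=(\Gamma_t,\xi_t)$ are independent and identically distributed. The coordinates of $\xi_t$ are read with the same offset as those of $z$. The stage lengths are independent of all these variables.

Define $P$ on $L^2(\mathcal Y)$ by $(P\varphi)(y)=\E\varphi(y+g_0)$. It is an average of commuting unitary operators, so it is normal. The distribution of $\Gamma$ was chosen for the following lemma, which is proved in Appendix~\ref{app:sector}.

\begin{lemma}\label{lem:sector}
Every $\lambda$ in the spectrum of $(1-p)P$ satisfies $|1-\lambda|\le q(1-|\lambda|)$.
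\end{lemma}

\paragraph{Step 2: Discarding redundant hits}
Let $e(x)$ be the probability that no hit occurs after a visit to $x$. Set $f(x)$ to zero whenever $e(x)<\varepsilon$. The last hit of the original solution occurs at such a state with probability at most $\varepsilon\kappa(f)$, so the value drops by at most $\varepsilon$. From any starting state, the expected sum of $f(x)e(x)$ along the run, for the original $f$, is the probability that there is a last hit. Hence the new solution makes at most $1/\varepsilon$ hits in expectation from any starting state. We use the new solution from now on.

Until Step~5, fix one stage and view $f$ on this stage as a function $f(y,\xi)$. Put $\bar f(y)=\E_\xi f(y,\xi)$ and $\mu=\E\bar f$. Since $\bar f(y)$ depends only on the configuration that $y$ represents, conditioning on this configuration gives
\[
\sum_{t\ge0}(1-p)^t\langle\bar f,P^t\bar f\rangle\le\mu/\varepsilon .
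\]
Let $\nu$ be the spectral measure of $\bar f$ with respect to $P$, and write $\Delta=1-|\lambda|$. For $\lambda'=(1-p)\lambda$, Lemma~\ref{lem:sector} yields
\[
\re\frac1{1-\lambda'}\ge\frac{1-|\lambda'|}{|1-\lambda'|^2}\ge\frac1{q^2(1-|\lambda'|)}\ge\frac1{q^2(p+\Delta)} .
\]
Consequently
\begin{equation}\label{eq:energy}
\int\frac{d\nu}{p+\Delta}\le B\mu .
\end{equation}

\paragraph{Step 3: The linear part is small}
Let $h(\cdot,\xi)=P^rf(\cdot,\xi)$ and $\bar h=P^r\bar f$. Define
\[
a_i(y)=\frac1p\E_\xi[h(y,\xi)(\xi_i-p)],\qquad W(y)=p\sum_{i\in L}a_i(y)^2 .
\]
Thus $W(y)$ is the squared norm of the linear part $\sum_ia_i(y)(\xi_i-p)$ of $h(y,\cdot)$. The next lemma is the only place where we use that the game is a NO instance.

\begin{lemma}\label{lem:linear}
$\E W\le\varepsilon(\mu+p/q)$.
\end{lemma}
\begin{proof}
Let $J(y)=p\sum_ia_i(y)^4$. The linear part has fourth moment $3W^2+J$, and its inner product with $h(y,\cdot)$ is $W$. As $0\le h\le1$, H\"older's inequality gives $W^4\le\bar h^3(3W^2+J)$. Considering separately $J\le W^2$ and $J>W^2$, we obtain
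\begin{equation}\label{eq:W}
W\le2\bar h^{3/2}+\sqrt J .
\end{equation}
By \eqref{eq:energy}, $\|\bar h\|_2^2=\int(1-\Delta)^{2r}d\nu\le(p+1/r)B\mu\le2B\mu/r$. Hence $2\E\bar h^{3/2}\le2\sqrt\mu\,\|\bar h\|_2\le\varepsilon\mu$.

It remains to bound $\E J$. Define $b_i$ from $f$ as $a_i$ was defined from $h$, so that $a_i=P^rb_i$. The Poisson identity $b_i(y)=\E_\xi[f(y,\xi+\mathbf e_i)-f(y,\xi)]$, where $\mathbf e_i$ is the $i$-th unit vector, shows that $|b_i|\le1$ and so $|a_i|\le1$. Bessel's inequality gives $p\sum_ib_i^2\le1$.

Fix $\gamma$. Let $\beta_{n,i}$ be the $L^2$ norm over $z$ of $b_i$ at the $n$-th shift of $\gamma$. Put $w_n=\Pr(\Gamma_1+\dots+\Gamma_r=n)\le\alpha$ and $\beta_i=\sum_nw_n\beta_{n,i}$. By convexity, $p\sum_i\beta_i^2\le1$. The operator $P^r$ averages the shifts with weights $w_n$ and independently adds Poisson$(rp)$ noise to $z$. So \eqref{eq:hyper} gives
\begin{equation}\label{eq:J}
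\E_zJ\le p\sum_i\E_z|a_i|^{2+\theta}\le p\sum_i\beta_i^{2+\theta}\le\max_i\beta_i^\theta .
\end{equation}

Let $I_n=\{i:\beta_{n,i}\ge\alpha\}$. Then $I_n=I(\tau_n,v_n)+o_n$ for a list $I(\tau,v)\subseteq L$ that depends only on $(\tau,v)$ and has at most $1/(p\alpha^2)$ elements. We claim that $\Pr_\gamma(I_n\cap I_{n'}\neq\emptyset)\le\alpha$ whenever $n<n'$.

To see this, condition on $\tau_n$ and on the side of $\mathcal H$ that contains $v_n$. Label each vertex $v$ on that side by a random element of $I(\tau_n,v)$. To label a vertex on the other side, run a random walk of $n'-n-1$ steps from it, pick a random element of the list $I(\tau_{n'},\cdot)$ of the endpoint, and add the elements $c_{vv'}$ of the edges traversed. Use an arbitrary label when a list is empty. Since $v_nv_{n+1}$ is a uniform edge, the expected fraction of satisfied edges is at least $(p\alpha^2)^2\Pr(I_n\cap I_{n'}\ne\emptyset)$. It is also at most $\delta=\alpha^5p^2$, which proves the claim.

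Now $\beta_i\le\alpha+\sum_nw_n\mathbf 1[i\in I_n]$, so
\[
\E\max_i\beta_i^2\le2\alpha^2+2\sum_{n,n'}w_nw_{n'}\Pr(I_n\cap I_{n'}\neq\emptyset)\le2\alpha^2+2\Big(\sum_nw_n^2+\alpha\Big)\le6\alpha .
\]
By \eqref{eq:J} and Jensen's inequality, $\E\sqrt J\le(6\alpha)^{\theta/4}\le\varepsilon p/q$. The lemma follows from \eqref{eq:W}.
\end{proof}

\paragraph{Step 4: A summary does not predict a hit}
Consider a block of $\ell$ consecutive rounds, indexed $0,\dots,\ell-1$. Its \emph{summary} consists of the multiset $\{\Gamma_0,\dots,\Gamma_{\ell-1}\}$ and the sum $\xi_0+\dots+\xi_{\ell-1}$. Let $\mathcal K$ be the $\sigma$-field generated by $Y_0$ and the summary, and note that it determines $Y_\ell$. The conditional expectation of the number of hits in the block is
\[
\Psi_\ell=\E\Big[\sum_{t<\ell}f(Y_t,\xi_t)\Bigm|\mathcal K\Big].
\]

\begin{lemma}\label{lem:block}
There is $\ell\in\mathcal L$ with $\E\Psi_\ell^2=O(\varepsilon\ell(\mu+p/q))$.
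\end{lemma}
\begin{proof}
Write $f=\bar f+F$, so that $\|F\|_2\le\sqrt\mu$. We treat the two parts separately.

\emph{The part $\bar f$.} Its contribution to $\Psi_\ell$ lies between $0$ and $\Phi_\ell=\E[\sum_{t=0}^\ell\bar f(Y_t)\mid\mathcal K]$. Draw $x$ uniformly from $[0,1]$, and put each of $0,\dots,\ell-1$ in a set $A$ independently with probability $x$. Then $|A|$ is uniform on $\{0,\dots,\ell\}$. The summary is invariant under permutations of the increments, so
\[
\Phi_\ell=(\ell+1)\,\E\Big[\E_A\bar f\Big(Y_0+\sum_{t\in A}g_t\Big)\Bigm|\mathcal K\Big].
\]
Let $(x',A')$ be an independent copy of $(x,A)$. Conditional expectation is a contraction, and $Y_0+\sum_{t\in A\cap A'}g_t$ has the same distribution as $Y_0$. Therefore
\[
\|\Phi_\ell\|_2^2\le(\ell+1)^2\,\E_{A,A'}\big\langle P^{|A\setminus A'|}\bar f,P^{|A'\setminus A|}\bar f\big\rangle\le(\ell+1)^2\int\E_{A,A'}(1-\Delta)^{|A\triangle A'|}\,d\nu .
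\]
Given $x$ and $x'$, each index lies in $A\triangle A'$ independently with probability
\[
x(1-x')+x'(1-x)\ge\tfrac12\min(x,1-x)+\tfrac12\min(x',1-x').
\]
The last integrand is thus at most $\big(2\int_0^{1/2}e^{-\ell\Delta x/2}dx\big)^2\le\min(1,16/(\ell\Delta)^2)$. The elements of $\mathcal L$ are distinct powers of two not exceeding $1/p$, so summing geometric series gives
\[
\sum_{\ell\in\mathcal L}\min\Big(\ell,\frac1{\ell\Delta^2}\Big)=O\Big(\frac1{p+\Delta}\Big).
\]
By \eqref{eq:energy}, $\sum_{\ell\in\mathcal L}\|\Phi_\ell\|_2^2/\ell=O(B\mu)$. Since $|\mathcal L|\ge B/\varepsilon$, some $\ell\in\mathcal L$ has $\|\Phi_\ell\|_2^2=O(\varepsilon\ell\mu)$. Fix this $\ell$.

\emph{The part $F$.} The terms with $t<r$ contribute at most $r\sqrt\mu$ to $\|\Psi_\ell\|_2$. For $t\ge r$, let $\mathcal K_t$ be generated by $\mathcal K$ and $g_0,\dots,g_{t-r-1}$. It determines $Y_{t-r}$, and it reveals only the summary of the remaining $n=\ell-t+r$ increments. Write
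\[
F(Y_t,\xi_t)=H+Z,\qquad H=\E[F(Y_t,\xi_t)\mid Y_{t-r},g_t]=h(Y_{t-r},\xi_t)-\bar h(Y_{t-r}).
\]
Both $H$ and $Z$ have norm at most $\sqrt\mu$.

Given $Y_{t-r}$, the variable $Z$ is a function of the $r+1$ increments $g_{t-r},\dots,g_t$, and it has mean zero given any one of them. (For an increment other than $g_t$, average over $\xi_t$.) Its conditional expectation given $\mathcal K_t$ is unchanged if we average it over all ordered choices of $r+1$ of the $n$ remaining increments. Two choices give orthogonal variables unless they share at least two indices. For two independent uniform choices, this happens with probability at most $\binom{r+1}2^2/\binom n2\le(r+1)^4/n^2$. Hence
\[
\|\E[Z\mid\mathcal K_t]\|_2\le(r+1)^2\sqrt\mu/n .
\]

Next, expand $H$ in the orthogonal (Charlier) polynomials of $\xi_t$. For one coordinate $\xi$, their generating function is $G_u=(1+u)^\xi e^{-pu}$, and $\E[G_uG_{u'}]=e^{puu'}$. Given the sum $\Xi$ of this coordinate over the $n$ increments, $\xi$ is binomial with parameters $\Xi$ and $1/n$. So $\E[G_u\mid\Xi]=(1+u/n)^\Xi e^{-pu}$, and these functions have inner products $e^{puu'/n}$. Conditioning therefore preserves orthogonality and multiplies the squared norm of the degree-$d$ part by $n^{-d}$. As $H$ has no constant part,
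\[
\|\E[H\mid\mathcal K_t]\|_2\le\sqrt{\E W/n}+\sqrt\mu/n .
\]

Both bounds remain valid with $\mathcal K\subseteq\mathcal K_t$ in place of $\mathcal K_t$. As $t$ runs from $r$ to $\ell-1$, $n$ runs from $\ell$ down to $r+1$. The triangle inequality gives
\[
\|\Psi_\ell\|_2\le\|\Phi_\ell\|_2+2\sqrt{\ell\,\E W}+O\big((r+1)^2\ln\ell\big)\sqrt\mu .
\]
Lemma~\ref{lem:linear} and the choice of $\mathcal L$ complete the proof.
\end{proof}

\paragraph{Step 5: Combining the blocks}
Let $\mu_j$ and $\ell_j$ be the values of $\mu$ and $\ell$ for stage $j$. A stage has $1/p$ rounds in expectation, so $\sum_j\mu_j/p=\kappa(f)\le1$. Condition on the stage lengths, and cut stage $j$ into blocks of $\ell_j$ rounds and fewer than $\ell_j$ leftover rounds. The leftover rounds contain a hit with probability at most $\sum_j\ell_j\mu_j\le p\max\mathcal L=\varepsilon$.

Condition further on the initial point of $\mathcal Y$, on the increments of the leftover rounds, and on all the summaries. This fixes the starting point of every block and makes the blocks independent. A block $\mathcal B$ then contains a hit with probability at most $\Psi_{\mathcal B}$, its copy of the variable in Lemma~\ref{lem:block}. We have $\E\sum_{\mathcal B}\Psi_{\mathcal B}\le\kappa(f)\le1$ and
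\[
\E\sum_{\mathcal B}\Psi_{\mathcal B}^2\le\sum_{j=1}^q\frac1{p\ell_j}\cdot O\big(\varepsilon\ell_j(\mu_j+p/q)\big)=O(\varepsilon).
\]
For $x\ge0$ we have $0\le e^{-x}-\max(1-x,0)\le x^2$. By this and Jensen's inequality, the probability that no block contains a hit is at least
\[
\E\prod_{\mathcal B}\max(1-\Psi_{\mathcal B},0)\ge\E\,e^{-\sum_{\mathcal B}\Psi_{\mathcal B}}-\E\sum_{\mathcal B}\Psi_{\mathcal B}^2\ge\frac1e-O(\varepsilon).
\]
Accounting for the leftover rounds and the loss in Step~2 proves Proposition~\ref{prop:no}. \qed

\section{Alternative Models}

\paragraph{More general models}
Theorems~\ref{thm:upper} and~\ref{thm:hard} apply to every model that contains ours. This includes the variants considered in~\cite{STY} with directed edges, weighted vertices, normalized edge weights, slackness, or a prescribed set of eligible seeds. In each of them, $1-1/e$ is the threshold of approximability.

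\paragraph{Directed acyclic graphs}
Theorem~\ref{thm:hard} also holds for unweighted directed acyclic graphs, where each vertex picks a random in-neighbor. This strengthens the APX-hardness result of~\cite{LT}. In Proposition~\ref{prop:sim}, direct the edges from clouds of higher level to clouds of lower level, and from clouds to leaves. Replace each pendant clique by the same number of sources, each pointing only to the attachment vertex. The graph is acyclic, and a walk stops when it enters a source. Moving a seed from a leaf or a source to its attachment vertex loses at most $1$, and a walk that starts at a source visits no cloud. The rest of the proof is unchanged.

\section{Conclusion and Open Problems}
Under the linear threshold model, restricting to undirected graphs improves the ratio of the greedy algorithm by $\Theta(1/k)$, and a large optimum brings no further improvement in this order. Given Theorem~\ref{thm:ug}, no polynomial-time algorithm beats $1-1/e$ by a constant unless $\mathrm P=\mathrm{NP}$.

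We have not determined the leading constant of the surplus, and we do not know whether $k$ times the surplus converges. The threshold of approximability for the independent cascade model on undirected graphs also remains open. It lies strictly between $1-1/e$ and $1$ by~\cite{KL,ST}.

\begin{thebibliography}{99}
\bibitem{Dungey} N. Dungey. Subordinated discrete semigroups of operators. \emph{Trans. Amer. Math. Soc.} 363:1721--1741, 2011.
\bibitem{Feige} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45(4):634--652, 1998.
\bibitem{KKT} D. Kempe, J. Kleinberg and \'E. Tardos. Maximizing the spread of influence through a social network. In \emph{KDD}, 2003.
\bibitem{KL} S. Khanna and B. Lucier. Influence maximization in undirected networks. In \emph{SODA}, 2014.
\bibitem{Khot} S. Khot. On the power of unique 2-prover 1-round games. In \emph{STOC}, 2002.
\bibitem{Lee} E. Lee. Improved hardness for cut, interdiction, and firefighter problems. arXiv:1607.05133, 2016.
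\bibitem{LOT} Y. Lim, A. Ozdaglar and A. Teytelboym. A simple model of cascades in networks. Manuscript, 2015.
\bibitem{LT} P. Liu and B. Tao. Algorithms and complexity of influence maximization on directed acyclic graphs. arXiv:2606.00585, 2026.
\bibitem{NWF} G. Nemhauser, L. Wolsey and M. Fisher. An analysis of approximations for maximizing submodular set functions---I. \emph{Math. Programming} 14:265--294, 1978.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{UGT} OpenAI. The Unique Games Theorem. Preprint, September 2026. Available at \texttt{github.com/openai/math}.
\bibitem{ST} G. Schoenebeck and B. Tao. Influence maximization on undirected graphs: Towards closing the $(1-1/e)$ gap. In \emph{EC}, 2019.
\bibitem{STY} G. Schoenebeck, B. Tao and F.-Y. Yu. Limitations of greed: Influence maximization in undirected networks re-visited. In \emph{AAMAS}, 2020. Full version: arXiv:2002.11679.
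\bibitem{Svensson} O. Svensson. Hardness of vertex deletion and project scheduling. arXiv:1206.3408, 2012.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:clique}}\label{app:clique}
A simple path between two distinct vertices of $C\cup\{a\}$ stays inside this set, where all degrees are at least $s$. There are $(s-1)\cdots(s-j)$ such paths with $j$ intermediate vertices. Their total weight is therefore at most
\[
\frac1s\sum_{j=0}^{s-1}\prod_{i=1}^j\Big(1-\frac is\Big)\le\frac1s\sum_{j\ge0}e^{-j^2/(2s)}=O(s^{-1/2}).
\]
Summing over the starting vertices in $C$, and adding $1$ for the trivial path, gives the first claim. A simple path to $c\in C$ from outside $C$ is a simple path to $a$ followed by one from $a$ to $c$. Such paths have total weight $O(\sigma(a)/\sqrt s)$, which gives the second claim. \qed

\section{Proof of Lemma~\ref{lem:sector}}\label{app:sector}
Let $\mathcal S=\{\lambda\in\mathbb C:|1-\lambda|\le q(1-|\lambda|)\}$. This set is closed under multiplication, because for $\lambda,\lambda'\in\mathcal S$,
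\[
|1-\lambda\lambda'|\le|1-\lambda|+|\lambda||1-\lambda'|\le q(1-|\lambda\lambda'|).
\]
Let $T$ be the unitary operator induced by shifting $\gamma$, and let $U_i$ be the one induced by adding $1$ to $z_i$. These operators commute, $U_i^q=I$, and
\[
P=\big(I-\sqrt{I-T}\big)^K\prod_{i\in L}e^{-p(I-U_i)} .
\]
Clearly $1-p\in\mathcal S$. By the spectral theorem, it remains to check two kinds of factors.

First, let $\lambda=e^{-\psi}$, where $\psi=p(1-u)$ and $u^q=1$. The case $u=1$ is trivial. Otherwise $|\psi|/\re\psi=2/|1-u|\le q/2$, and
\[
|1-\lambda|\le|\psi|\int_0^1e^{-t\re\psi}\,dt=\frac{|\psi|}{\re\psi}(1-|\lambda|).
\]

Second, let $\lambda=1-w$, where $w=\sqrt{1-u}$, $|u|=1$ and $\re w\ge0$. Then $|w|\le\sqrt2$ and $\re(w^2)=|w|^4/2$, so $2\re w=|w|\sqrt{2+|w|^2}$. Hence
\[
2(1-|\lambda|)\ge1-|\lambda|^2=|w|\big(\sqrt{2+|w|^2}-|w|\big)\ge(2-\sqrt2)|w| .
\]
This gives $|1-\lambda|=|w|\le4(1-|\lambda|)$, and $q\ge4$. \qed

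\end{document}
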